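\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tm}{\tilde\mu}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On a constrained 2-D vortex system:\\ mean field limit and relaxation to Onsager's equilibrium}
\author{Claude}
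\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ identical point vortices in the plane, with the unregularized interaction, perturbed by a Brownian motion of intensity $\nu$ along the surfaces of constant energy and moment of inertia. The vortices are sampled from any density with finite entropy and moment of inertia, other than a circular patch. We prove that they relax to the mean field state of Onsager's theory at an exponential rate $c\nu$, with $c$ independent of $N$ and $\nu$, up to an error which vanishes as $N\to\infty$ uniformly in time and in $\nu$. We also prove that the constrained Navier-Stokes equation of Caglioti, Pulvirenti and Rousset is the mean field limit of this system, with a total relative entropy bounded independently of $N$.
\end{abstract}

\section{Introduction}

The vorticity of an ideal fluid filling the plane is transported by the velocity that it generates:
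\begin{equation}\label{euler}
\pa_t\om+u\cdot\nabla\om=0,\qquad u=\nabla^\perp\psi,\qquad \psi=g*\om,\qquad g(x)=-\frac1{2\pi}\log|x|.
\end{equation}
In this paper $\om$ is a probability density. Its entropy, energy and moment of inertia are
$$S(\om)=\int\om\log\om,\qquad E(\om)=\frac12\int\psi\,\om,\qquad I(\om)=\frac12\int|x|^2\om ,$$
and $S(F|G)=\int F\log(F/G)$ denotes a relative entropy. To account for the large vortices which emerge in planar flows, Onsager \cite{On} applied statistical mechanics to the point vortex system $\dot x_i=\nabla_i^\perp H$, which conserves
$$H(X)=\frac1N\sum_{i<j}g(x_i-x_j),\qquad L(X)=\frac12\sum_i|x_i|^2,\qquad X=(x_1,\dots,x_N).$$
For large $N$ the equilibrium vorticity is the minimizer $\om_{MF}$ of $S$ at given $E$ and $I$, and it solves the mean field equation
\begin{equation}\label{MF}
\om=Z^{-1}e^{b\psi+a|x|^2/2},
\end{equation}
see \cite{CLMP,Kie,ES,KL}. Negative temperatures correspond to $b>0$. These results are static. They do not say whether vortices prepared out of equilibrium ever reach $\om_{MF}$, or how long this takes. The Hamiltonian flow has quasi-periodic motions \cite{Kh}, and every radial vorticity is a steady solution of \eqref{euler}.

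Caglioti, Pulvirenti and Rousset \cite{CPR1,CPR2} studied a dynamics designed to single out $\om_{MF}$, namely the Navier-Stokes equation projected on the level sets of $E$ and $I$:
\begin{equation}\label{cns}
\pa_t\om+u\cdot\nabla\om=\nu\dv(\om\nabla\theta),\qquad \theta=\log\om-b\psi-a\frac{|x|^2}2 .
\end{equation}
The multipliers are fixed by $\int\om\nabla\theta\cdot\nabla\psi=\int\om\nabla\theta\cdot x=0$. With $V=-1/4\pi$ and $D(\om)=2I\int\om|\nabla\psi|^2-V^2$, this gives
\begin{equation}\label{ba}
b=\frac{2I\int\om^2+2V}{D(\om)},\qquad a=-\frac{2\int\om|\nabla\psi|^2+V\int\om^2}{D(\om)} .
\end{equation}
The equation had appeared in the work of Chavanis \cite{Ch}. In \cite{CPR2} it is shown that the solution is global and tends to $\om_{MF}$ when the initial entropy is close to its minimum. In \cite{CPR1} it is argued formally, for a smoothed Green function and the energy constraint alone, that the equation should be the mean field limit of Brownian vortices confined to their energy surface. This link was pursued by Pulvirenti and Rossi \cite{PR}.

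Here we study the constrained vortices themselves, with the true Green function and both constraints. Let $P(X)$ be the orthogonal projection of $\R^{2N}$ on $\{\nabla H,\nabla L\}^\perp$, let $U=(\nabla_i^\perp H)_{i\le N}$, and let $\mathcal W$ be a Brownian motion in $\R^{2N}$. The process and the equation for its density $F_t$ are
\begin{equation}\label{process}
dX=(U+\nu\dv P)\,dt+\sqrt{2\nu}\,P\,d\mathcal W,\qquad \pa_tF+U\cdot\nabla F=\nu\dv(P\nabla F).
\end{equation}
Both $H$ and $L$ are constant along each path. The It\^o correction differs slightly from that of \cite{CPR1}, and is chosen so that the microcanonical measures are invariant.

Our first result (Theorem \ref{relax}) is that these vortices behave as Onsager predicted, on a time scale which does not depend on their number. Let $\om_0$ be \emph{any} density with finite entropy and moment of inertia, other than a uniform disc centred at the origin, and let $F_0=\om_0^{\otimes N}$. Then
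\begin{equation}\label{main1}
\frac1N S\big(F_t\,|\,\om_{MF}^{\otimes N}\big)\le Ce^{-c\nu t}+\delta_N\qquad\text{for all }N\ge2,\ \nu>0,\ t\ge0,
\end{equation}
where $\delta_N\to0$, and $C$, $c$, $\delta_N$ do not depend on $\nu$. There is no smallness assumption and no restriction on the temperature. The noise may vanish with $N$ as fast as one wishes.

Our second result (Theorem \ref{mfl}) is the derivation of \eqref{cns}. For smooth data with Gaussian tails, and on every interval $[0,T]$ on which the classical solution exists,
\begin{equation}\label{main2}
S\big(F_t\,|\,\om_t^{\otimes N}\big)\le C_T\Big(1+S\big(F_0\,|\,\om_0^{\otimes N}\big)\Big).
\end{equation}
Here the entropy is not divided by $N$, and $b(t)$ may exceed the collapse threshold $8\pi$. When the solution is global, the two results give propagation of chaos uniformly in time (Corollary \ref{unif}). We do not decide whether \eqref{cns} can blow up, a question raised in \cite{CPR2}. The proof of \eqref{main1} does not use \eqref{cns}, so the vortices relax in either case. We make no claim for $\nu=0$ or for the unconstrained Navier-Stokes equation, and our $\delta_N$ is not explicit.

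Let us compare with earlier work. The use of a weak conservative noise in place of an ergodic hypothesis is familiar from Olla, Varadhan and Yau \cite{OVY}. For independent noises, the convergence of vortices to the Navier-Stokes equation is treated in \cite{MP,Os,FHM,JW,FW}. Attractive logarithmic gases at a fixed subcritical temperature are treated in \cite{BJW,CRS}. A constrained mean field limit is obtained in \cite{As} by a coupling argument, which needs a multiplier that is Lipschitz in the measure. We know of no previous result on the process \eqref{process}.

Two obstacles have to be overcome. The first is that the multiplier is not a continuous function of the empirical measure. In the formal computation of \cite{CPR1} it is given by $\Delta H/|\nabla H|^2$. For the true Green function $\Delta H=0$ on every energy surface, and heuristically the whole drift $b\nabla\psi$ comes from encounters at distance $N^{-3/2}$. We never compute this drift. We only integrate by parts along tangent vector fields built from smooth deformations of the plane, and $a,b$ appear by duality.

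The second obstacle is that $F_t$ can store an entropy of order $N$ in correlations and small clusters which the empirical measure does not see. We must show that this hidden entropy is dissipated too. The usual tool is a bound on the Fisher information \cite{HM}. Here only tangential derivatives are controlled, on a surface whose normal is singular. We replace this tool by an inequality of Faber-Krahn type, uniform in $N$.

Sect.~2 contains the tools common to both proofs. The mean field limit is proved in Sect.~3, the Faber-Krahn inequality in Sect.~4, and the relaxation in Sect.~5. The Appendix contains the stability estimates for \eqref{MF} which give the exponential rate.

\section{Preliminaries}

Throughout, $\om_0$ is a probability density with finite entropy and moment of inertia, $E=E(\om_0)$ and $I=I(\om_0)$. We assume that
$$\om_0\ne\om_c:=(4\pi I)^{-1}\mathbf 1_{\{|x|^2\le4I\}}.$$
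Let $\cM$ be the set of densities of finite entropy with $E(\om)=E$ and $I(\om)=I$. Since moment of inertia can be lost at infinity, we also need the set $\cM^-$ in which only $I(\om)\le I$ is required.

We use some standard facts freely (see \cite{CPR2}). On a set of densities where $S$ and $I$ are bounded above, $\int\om|\log\om|$ is bounded and $E$ is finite and weakly continuous. For two such densities, $E(\om-\rho)=\frac12\int|\nabla g*(\om-\rho)|^2$. The function $\psi_c+|x|^2/16\pi I$, where $\psi_c=g*\om_c$, is constant on the support of $\om_c$ and larger outside. Hence
$$E-E(\om_c)=\int\psi_c(\om_0-\om_c)+E(\om_0-\om_c)>0,$$
so that $\om_c\notin\cM^-$. We write $\mu=\mu_X=\frac1N\sum\delta_{x_i}$ and $\la\varphi,\mu\ra=\int\varphi\,d\mu$. ``Symmetric'' means invariant under permutations of the vortices.

\subsection{The process}

The map $\Gamma=(H,L)$ is real analytic on the configurations with distinct points, and its critical points form a null set. It is proper: a bound on $L$ bounds every $g(x_i-x_j)$ from below, and then a bound on $H$ bounds each of them from above. By Sard's theorem, the union $\cU$ of the regular level sets of $\Gamma$ is open and has full measure.

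On $\cU$ the coefficients of \eqref{process} are smooth, and $\Gamma$ is conserved because $P\nabla\Gamma=0$ and $U\cdot\nabla\Gamma=0$. The process thus stays on a compact manifold and exists for all times. It preserves the Lebesgue measure. Consequently the semigroup $\cT_t:F_0\mapsto F_t$ contracts $L^1$ and $L^\infty$ and decreases $\int\Phi(F)$ for convex $\Phi$ with $\Phi(0)=0$. It preserves positivity, symmetry, the space $C_c^\infty(\cU)$, and the image of $F\,dX$ under $\Gamma$.

\subsection{Tangent vector fields}

A vector field $\phi$ on $\R^2$ is \emph{admissible} if it is smooth and $\|\phi\|:=|\phi(0)|+\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_\infty<\infty$. Its lift to $\R^{2N}$ is $[\phi]=(\phi(x_1),\dots,\phi(x_N))$. By the symmetrization of Delort and Schochet \cite{De,Sch},
$$\frac1N[\phi]\cdot\nabla\Gamma=\Gamma_\mu\phi:=\big(B_\mu(\phi),\la x\cdot\phi,\mu\ra\big),\qquad
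B_\mu(\phi)=\frac12\iint_{x\ne y}(\phi(x)-\phi(y))\cdot\nabla g(x-y)\,d\mu\,d\mu .$$
The kernel is bounded, and it is continuous off the diagonal. Hence $B_\mu(\phi)\to B_\om(\phi)$ if $\mu$ tends weakly to a density $\om$. Note that $B_\om(x)=V$. Differentiating once more, and using $|\nabla^2g(x)|\le C|x|^{-2}$, we get
\begin{equation}\label{bounded}
|\Gamma_\mu\phi|\le C\|\phi\|,\qquad \big|[\phi']\cdot\nabla(\Gamma_\mu\phi)\big|\le C\|\phi\|\,\|\phi'\|\qquad\text{on }\{L\le2NI\}.
\end{equation}

Given an admissible $\chi$, let $\sM_X$ be the $2\times2$ matrix with columns $\Gamma_\mu\chi$ and $\Gamma_\mu x$. Where it is invertible, any vector field $Z$ on $\R^{2N}$ can be made tangent to the level sets of $\Gamma$ by setting
\begin{equation}\label{Pi}
\Pi Z=Z-\lambda_1[\chi]-\lambda_2X,\qquad \lambda=N^{-1}\sM_X^{-1}(Z\cdot\nabla\Gamma).
\end{equation}
We have
\begin{equation}\label{divPi}
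\dv\Pi Z=\dv Z-N\lambda_1\la\dv\chi,\mu\ra-2N\lambda_2-[\chi]\cdot\nabla\lambda_1-X\cdot\nabla\lambda_2 .
\end{equation}
If $Z=[\phi]$ and $\sM_X^{-1}$ is bounded, the last two terms are bounded independently of $N$ by \eqref{bounded}. This is the advantage of $\Pi$ over $P$. The next lemma provides $\chi$.

\begin{lem}\label{trans}
For every $\om\in\cM^-$ there is $\chi\in C_c^\infty(\R^2;\R^2)$ such that the matrix $\sM_\om$ with columns $\Gamma_\om\chi$ and $(V,2I)$ is invertible.
\end{lem}

{\bf Proof of Lemma \ref{trans}.} Otherwise $B_\om(\chi)+\kappa\int\om\,x\cdot\chi=0$ for all $\chi$, where $\kappa=1/8\pi I$. In complex notation, $q=\pa_1\psi-i\pa_2\psi$ satisfies $\bar\pa q=-\om/2$. Singular integrals map $L\log L$ locally into $L^1$ \cite{St}, so $q\in W^{1,1}_{loc}\subset L^2_{loc}$. The identity $B_\om(\chi)=\operatorname{Re}\int q^2\bar\pa\chi$ holds for smooth densities, and therefore for $\om$ by mollification. Our assumption becomes $\bar\pa(q^2)=\kappa\bar z\om$, so $q^2\in W^{1,1}_{loc}$ as well.

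The chain rule, applied on almost every line, gives $(q+\kappa\bar z)\om=0$ a.e. The gradient of a Sobolev function vanishes a.e.\ on its zero set. Hence $\om=2\kappa=1/4\pi I$ a.e.\ on $\{\om>0\}$. Among sets of area $4\pi I$, the centred disc is the only minimizer of the second moment. So $I(\om)\le I$ forces $\om=\om_c$, which is not in $\cM^-$. \qed

\subsection{The short range part of the energy}

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\eta\le1$ write
$$g=k_\eta+g_\eta,\qquad k_\eta(x)=\frac1{2\pi}\,\vartheta\Big(\frac{|x|}\eta\Big)\log\frac\eta{|x|}\ge0 .$$
The function $g_\eta$ is smooth and Lipschitz, and $\Delta g_\eta$ has compact support. Given a density $\rho$, put
$$\cE_\eta(X)=\frac12\iint_{x\ne y}k_\eta(x-y)\,d(\mu-\rho)\,d(\mu-\rho),\qquad m_\eta(X)=\sup_z\mu\{x:|x-z|\le\eta\},$$
and let $\Omega_N=\{H\le N(E+1),\ L\le2NI\}$.

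\begin{lem}\label{part}
Let $\Lambda,R\ge1$ and $m=\pi/2\Lambda$. For every sufficiently small $\eta$ there is $C$ such that, for all $N$ and all densities $\rho\le R$,
$$\int_{\{m_\eta\le m\}\cup\,\Omega_N}e^{\Lambda N|\cE_\eta|}\rho^{\otimes N}dX\le C .$$
\end{lem}

On the torus with uniform $\rho$, a bound of this type in the absence of overcrowding is due to Delgadino, Gvalani and Rosenzweig \cite{DGR}. We use a martingale, as in \cite{LLN}, and Jensen's inequality, as in \cite{BM}. What matters below is that the energy constraint allows any value of $\Lambda$.

\medskip
{\bf Proof of Lemma \ref{part}.} Let the $x_i$ be independent with law $\rho$, and set
$$\phi_j(y)=\frac1N\sum_{i<j}\big(k_\eta(y-x_i)-k_\eta*\rho(y)\big),\qquad M_j=\phi_j(x_j)-\la\phi_j,\rho\ra .$$
Since $k_\eta*\rho\le R\eta^2$, we have $N\cE_\eta=\sum_jM_j+O(R\eta^2)$. Let $\mathbf 1_j$ be the indicator that no closed disc of radius $\eta$ contains more than $mN$ of the points $x_1,\dots,x_{j-1}$. If $\mathbf 1_j=1$, convexity gives, for each $y$,
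$$\exp\Big(\frac{4\Lambda}N\sum_{i<j}k_\eta(y-x_i)\Big)-1\le\frac1{mN}\sum_{i<j}\big(e^{2\pi k_\eta(y-x_i)}-1\big).$$
The right side has $\rho$-integral at most $2\pi R\eta^2/m$. So $\int e^{4\Lambda|\phi_j|}\rho\le4$ for small $\eta$. Using $e^s-1-s\le\frac12s^2e^{|s|}$ and Cauchy-Schwarz,
$$\log\mathbb E\big[e^{\pm2\Lambda\mathbf 1_jM_j}\,\big|\,x_1,\dots,x_{j-1}\big]\le4\Lambda^2\|\phi_j\|^2_{L^4(\rho)} .$$
Thus $\exp\sum_j(\pm2\Lambda\mathbf 1_jM_j-4\Lambda^2\|\phi_j\|_{L^4(\rho)}^2)$ has expectation at most $1$. By the Cauchy-Schwarz and Jensen inequalities,
$$\Big(\mathbb E\,e^{\pm\Lambda\sum_j\mathbf 1_jM_j}\Big)^2\le\max_j\mathbb E\exp\big(4\Lambda^2N\|\phi_j\|^2_{L^4(\rho)}\big).$$
By Pinelis' inequality \cite{Pi}, a sum of at most $N$ independent centred vectors of $L^4$, each of norm at most $\alpha$, has norm larger than $s$ with probability at most $2e^{-s^2/6N\alpha^2}$. For $\phi_j$ we may take $\alpha=CR^{1/4}\eta^{1/2}/N$. So the last expectation is at most $2$ for small $\eta$. This settles the set $\{m_\eta\le m\}$, on which every $\mathbf 1_j$ equals $1$.

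Since $k_\eta(x)\le g(x)+|x|$, we have $|\cE_\eta|\le C_1$ on $\Omega_N$, with $C_1$ independent of $\eta$ and $N$. A union bound gives $\mathbb P(m_\eta>m)\le2^N(4\pi R\eta^2)^{mN-1}$. For small $\eta$ this compensates the factor $e^{\Lambda C_1N}$. \qed

\subsection{Volume estimates}\label{secvol}

Let $d$ be the Wasserstein distance of order one. The set $\mathcal P$ of probability measures with $\int|x|^2d\mu\le4I$ is compact for $d$. We say that sets $A_N\subset\R^{2N}$ \emph{shrink to} $\om$ if
$$\sup_{X\in A_N}\Big(d(\mu_X,\om)+|N^{-1}\Gamma(X)-(E,I)|\Big)\to0 ,$$
where $N$ may run over a subsequence. By the law of large numbers, including its version for $U$-statistics, there are $\eta_N\to0$ and open symmetric sets $A_N^0$ shrinking to $\om_0$ such that
\begin{equation}\label{typical}
\om_0^{\otimes N}\Big(A_N^0\cap\big\{\om_0^{\otimes N}\le e^{N(S(\om_0)+\eta_N)}\big\}\Big)\to1 .
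\end{equation}
Besides the Lebesgue measure $|A|$, we use
$$|A|_\Gamma=\sup_{B\subset\R^2,\ 0<|B|<\infty}\frac{|A\cap\Gamma^{-1}(B)|}{|B|},$$
which is the essential supremum of the microcanonical volumes $\int_A\delta(\Gamma-z)\,dX$.

The following change of variables relates the two. Suppose that $A_N$ shrinks to $\om\in\cM^-$, and take $\chi$ from Lemma \ref{trans}. Then $\sM_X\to\sM_\om$ uniformly on $A_N$. For $s$ in the unit disc $\mathbb D$, let
$$\Psi_s(y)=y+N^{-1}\big(s_1\chi(y)+s_2y\big)$$
act on each vortex. For large $N$ this is a diffeomorphism of $\R^{2N}$. Its Jacobian is bounded above and below, and it multiplies mutual distances by $1+O(1/N)$. Hence $\bigcup_{s\in\mathbb D}\Psi_s^{-1}(\overline{A_N})$ lies in an open symmetric set $A_N'$ which also shrinks to $\om$. On $A_N'\times\mathbb D$ we have $\pa_s\Gamma(\Psi_sY)=\sM_\om+o(1)$. As $\mathbb D$ is convex, the map
\begin{equation}\label{chart}
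(Y,s)\mapsto(Y,z),\qquad z=\Gamma(\Psi_sY),
\end{equation}
is a diffeomorphism of $A_N'\times\mathbb D$ onto its image, with Jacobian bounded above and below.

\begin{lem}\label{vol}
Let $A_N$ shrink to $\om$, and set $S(\om)=+\infty$ if $\om$ has no density.
\begin{itemize}
\item[i)] We have $\limsup\frac1N\log|A_N|\le-S(\om)$. If the left side is not $-\infty$, then $\om\in\cM^-$.
\item[ii)] If $\om\in\cM^-$, then $\limsup\frac1N\log|A_N|_\Gamma\le-S(\om)$.
\end{itemize}
\end{lem}

{\bf Proof of Lemma \ref{vol}.} Let $\rho=e^{-|x|}/2\pi$. On $A_N$ we have $\rho^{\otimes N}=e^{N\la\log\rho,\om\ra+o(N)}$, so the inequality in i) is Sanov's upper bound.

If the left side is finite, then $\om$ has finite entropy, $I(\om)\le I$, and $\rho^{\otimes N}(A_N)\ge e^{-C_2N}$ along a subsequence. Fix $\Lambda$. For small $\eta$ and large $N$ we have $m_\eta\le\pi/2\Lambda$ on $A_N$, because $\om$ has no atoms. We also have
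$$\cE_\eta=E-\frac12\int\om\,g_\eta*\om+O(\eta^2)+o(1)\qquad\text{on }A_N .$$
Apply Lemma \ref{part}, then let $N\to\infty$ and $\eta\to0$. We get $\Lambda|E-E(\om)|\le C_2$. Since $\Lambda$ is arbitrary, $E(\om)=E$.

For ii), the change of variables \eqref{chart} gives
$$|A_N\cap\Gamma^{-1}(B)|\le C\,\big|\{(Y,s)\in A_N'\times\mathbb D:\ \Gamma(\Psi_sY)\in B\}\big|\le C\,|A_N'|\,|B|,$$
and we apply i) to $A_N'$. \qed

\section{The mean field limit}

We call a positive smooth density $\om$ \emph{regular} if, for some $\sigma>0$, each derivative of order at least one of $\log\om+\sigma|x|^2/2$ is bounded. Examples are $\om_{MF}$ and the convolution of a Gaussian with any compactly supported probability measure. For such data $D(\om_0)>0$, which is all that the local construction in \cite[Sect.~3]{CPR2} requires. By a \emph{classical solution} on $[0,T]$ we mean a solution of \eqref{cns}, \eqref{ba} in $C([0,T];L^1\cap L^p)$ for some $p>2$, with $\om_t\in\cM$ and $D(\om_t)>0$.

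\begin{theo}\label{mfl}
Let $\om_t$ be a classical solution on $[0,T]$ with regular initial datum $\om_0$. There is $C_T$ such that \eqref{main2} holds for all $t\in[0,T]$, all $N\ge2$ and all probability densities $F_0$ on $\R^{2N}$. In particular, if $F_0=\om_0^{\otimes N}$, the $k$-vortex marginals satisfy
$$\|F_t^{N,k}-\om_t^{\otimes k}\|_{L^1}\le C\sqrt{k/N}.$$
\end{theo}

We first check that regularity persists.

\begin{lem}\label{reg}
Under these assumptions $\om_t$ is regular, with bounds uniform on $[0,T]$. All derivatives of $\psi$ of order at least one are bounded, and $a,b$ are Lipschitz in time.
\end{lem}

{\bf Proof of Lemma \ref{reg}.} The functions $a,b$ are continuous, $v=u+\nu b\nabla\psi$ is bounded, and
$$\pa_t\om=\nu\Delta\om-\dv\big(\om(v+\nu ax)\big).$$
A time dependent dilation removes the drift $\nu ax$. The usual bootstrap on the Duhamel formula, in H\"older spaces with polynomial weights, shows that $\om$ and its derivatives decay faster than any power. Hence $|\nabla^k\psi|\le C_k(1+|x|)^{-1}$ for $k\ge1$.

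Let $\sigma(t)>0$ solve $(1/\sigma)'=2\nu(1+a/\sigma)$, with $\sigma(0)$ given by $\om_0$. Then $h=\om e^{\sigma|x|^2/2}$ solves
$$\pa_th=\nu\Delta h-\big(v+\nu(a+2\sigma)x\big)\cdot\nabla h+\big(\nu b\om+\sigma x\cdot v-2\nu(a+\sigma)\big)h .$$
The drift, the potential and $\log h(0)$ have bounded derivatives of each order $\ge1$. The Feynman-Kac formula gives $h=\mathbb E\,e^{\Phi}$, and since the noise is additive, the $x$-derivatives of $\Phi$ have deterministic bounds. So the derivatives of $\log h$ are bounded. Finally $\pa_t\om$ has Gaussian decay, and \eqref{ba} shows that $a,b$ are Lipschitz. \qed

\subsection*{Proof of Theorem \ref{mfl}}

We follow the relative entropy method \cite{Y,JW}. As in \cite{BJW}, the entropy is corrected by the short range part of the modulated energy \cite{Se}. In Steps 1 to 3 we assume that $F_0\in C_c^\infty(\cU)$ is supported in $\Omega_N$, and then so is $F_t$.

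\medskip
{\it Step 1. Orders of magnitude.} Put $\tm=\mu-\om_t$. Take $\rho=\om_t$ in the definition of $\cE_\eta$, and fix $\eta$ by Lemma \ref{part} with $\Lambda=1+2\sup|b|$. For $j=1,2$ we write $\Phi=O_j$ if
$$\int_{\Omega_N}\exp\big(cN|\Phi|^{2/j}\big)\,\om_t^{\otimes N}\le C$$
with $c,C>0$ independent of $N$ and $t$. This is a bound on an Orlicz norm of $N^{j/2}\Phi\mathbf 1_{\Omega_N}$, so it is stable under sums and under integrals which converge in that norm. Moreover $O_1O_1=O_2$, a bounded $O_2$ is $O_1$, and $1/N$ and $\cE_\eta$ are $O_2$. The variational formula for the entropy gives
\begin{equation}\label{entineq}
N\int|O_2|\,F_t\le C\big(1+S(F_t|\om_t^{\otimes N})\big),\qquad |b|\,N\int|\cE_\eta|\,F_t\le\tfrac12S(F_t|\om_t^{\otimes N})+C .
\end{equation}

If $|\varphi|\le C(1+|x|^2)$, then $\la\varphi,\tm\ra$ is bounded on $\Omega_N$, and so it is $O_1$ by Bernstein's inequality. By \cite[Theorem 4]{JW}, $\int\exp\big(\frac1N\sum_{i,j}\varphi(x_i,x_j)\big)\rho^{\otimes N}$ is bounded by a universal constant whenever $\varphi$ has zero $\rho$-mean in each variable and $\|\varphi\|_\infty$ is smaller than a universal constant. Hence $\iint_{x\ne y}\varphi\,d\tm\,d\tm=O_2$ for every bounded kernel. Expanding $B_\mu$ around $\om$, we get for deterministic admissible $\phi$
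\begin{equation}\label{expand}
B_\mu(\phi)=\la\phi\cdot\nabla\psi,\mu\ra-\la g*\dv(\om\phi),\tm\ra+O_2,\qquad \Gamma_\mu\phi-\Gamma_\om\phi=\|\phi\|\,O_1 .
\end{equation}

We shall also meet the field $r=-b\nabla g_\eta*\tm$, which depends on $X$. On $\Omega_N$ it is admissible with bounded norm, and so is its derivative in $X$ along the lift of an admissible field. The Fourier transform of $\nabla g_\eta$ is integrable against every polynomial. So $r$ is a rapidly convergent superposition of plane waves $e^{ik\cdot x}$, with coefficients $\la e^{-ik\cdot x},\tm\ra=O_1$. It follows that
\begin{equation}\label{second}
\Gamma_\mu\zeta-\Gamma_\om\zeta,\qquad\la\dv\zeta,\tm\ra,\qquad\la\zeta\cdot\nabla\theta,\tm\ra,\qquad\la|\zeta|^2,\mu\ra\qquad\text{are all }O_2
\end{equation}
whenever $\zeta$ is $r$, or $r^\perp$, or a deterministic admissible field times an $O_1$ coefficient, or a finite sum of these.

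\medskip
{\it Step 2. The corrected entropy.} Set
$$\Theta=N\la\log\om,\mu\ra+Nb\,\cE_\eta,\qquad \mathcal K(t)=\int F_t(\log F_t-\Theta).$$
By \eqref{entineq},
\begin{equation}\label{coerc}
\tfrac12S(F_t|\om_t^{\otimes N})-C\le\mathcal K\le\tfrac32S(F_t|\om_t^{\otimes N})+C .
\end{equation}
Up to a constant, $\cE_\eta$ equals $H/N-\la\psi,\tm\ra-\frac12\la g_\eta*\tm,\tm\ra$. Therefore
$$\nabla\Theta=Z+b\nabla H+a\nabla L,\qquad Z=[\nabla\theta+r],$$
and the last two terms of $\nabla\Theta$ are normal to the level sets. With $w=P\nabla\log F$, eq.~\eqref{process} gives
$$\frac{d\mathcal K}{dt}=\int\big(-\nu|w|^2+\nu\,w\cdot Z-U\cdot Z-\pa_t\Theta\big)F .$$
For any smooth tangent field $\xi$ we have $-|w|^2+w\cdot Z\le\frac14|Z+\xi|^2-w\cdot\xi$ and $-\int w\cdot\xi\,F=\int F\dv\xi$. Hence
\begin{equation}\label{dK}
\frac{d\mathcal K}{dt}\le N\int\mathcal R\,F,\qquad N\mathcal R=\nu\big(\dv\xi+\tfrac14|Z+\xi|^2\big)-U\cdot Z-\pa_t\Theta .
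\end{equation}

We use \eqref{Pi} with $\chi=\nabla\psi$, so that $\det\sM_X=D(\om)+O_1$. We choose $\xi=\kappa\,\Pi Z$, where $\kappa$ is a smooth function of $\det\sM_X/D(\om)$, equal to $0$ below $\frac12$ and to $1$ above $\frac34$.

\medskip
{\it Step 3. Proof that $\mathcal R=O_2$.} By \eqref{bounded} and \eqref{divPi}, $\mathcal R$ is bounded on $\Omega_N$. The indicator of $\{\det\sM_X\le\frac34D(\om)\}$ is $O_2$, so we may work outside this set. There
$$\xi=[\nabla\theta+\zeta],\qquad\zeta=r-\lambda_1\nabla\psi-\lambda_2x .$$
The definition of $a$ and $b$ says exactly that $\Gamma_\om\nabla\theta=0$. Hence $\lambda=O_1$, and \eqref{second} applies to $\zeta$. With \eqref{divPi} we obtain
$$\frac1N\Big(\dv\xi+\frac14|Z+\xi|^2\Big)=\la\Delta\theta+|\nabla\theta|^2,\mu\ra+\int\om(\dv\zeta+\zeta\cdot\nabla\theta)+\int\om\,r\cdot\nabla\theta+O_2 .$$
After an integration by parts, the middle integral equals $-(b,a)\cdot\Gamma_\om\zeta$. Since $\xi$ is tangent, $\Gamma_\om\zeta=-\Gamma_\mu\nabla\theta+O_2$. Put $q=\dv(\om\nabla\theta)$. By \eqref{expand}, the middle integral is
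$$\la(b\nabla\psi+ax)\cdot\nabla\theta,\mu\ra-b\la g*q,\tm\ra+O_2 .$$
The last integral equals $b\la g_\eta*q,\tm\ra$. In terms of the linear map
$$\mathcal L(h)=\la h/\om,\mu\ra-b\la k_\eta*h,\tm\ra,$$
we have shown that $\frac1N(\dv\xi+\frac14|Z+\xi|^2)=\mathcal L(q)+O_2$.

For the transport term, note that $\frac1NU\cdot[\phi]=-B_\mu(\phi^\perp)$, which vanishes for $\phi=x$. Put $q'=u\cdot\nabla\om$. For $\phi=\nabla\log\om-b\nabla\psi$ we have $\dv(\om\phi^\perp)=-bq'$, and \eqref{expand} gives the value $\la q'/\om,\mu\ra-b\la g*q',\tm\ra+O_2$. For $\phi=r$, \eqref{second} gives $\int\om\,u\cdot r+O_2=b\la g_\eta*q',\tm\ra+O_2$. Thus $\frac1NU\cdot Z=\mathcal L(q')+O_2$.

Finally $\frac1N\pa_t\Theta=\mathcal L(\pa_t\om)+\dot b\,\cE_\eta$. Altogether
$$\mathcal R=\mathcal L(\nu q-q'-\pa_t\om)+O_2=O_2 ,$$
because $\om$ solves \eqref{cns}. Now \eqref{entineq}, \eqref{coerc}, \eqref{dK} and Gronwall's lemma give \eqref{main2}.

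\medskip
{\it Step 4. General $F_0$.} By approximation and lower semicontinuity of the entropy, \eqref{main2} holds for every $F_0$ carried by $\Omega_N$. Suppose next that $F_0$ is carried by the complement. Under $\om_0^{\otimes2}$, both $g(x_1-x_2)$ and $|x_1|^2$ have exponential moments. Cram\'er's bound, which applies to $U$-statistics \cite{Ho}, gives $\om_0^{\otimes N}(\Omega_N^c)\le Ce^{-cN}$. Hence $S(F_0|\om_0^{\otimes N})\ge cN-C$. Since $\int F\log F$ decreases and $L$ is conserved,
$$S(F_t|\om_t^{\otimes N})\le S(F_0|\om_0^{\otimes N})+C\int(N+L)F_0\le C\big(N+S(F_0|\om_0^{\otimes N})\big),$$
and \eqref{main2} holds again.

A general $F_0$ is a mixture of two densities of these types. The weighted mean of their relative entropies is at most $S(F_0|\om_0^{\otimes N})+\log2$, so \eqref{main2} follows by convexity. The bound on the marginals follows from the superadditivity of the relative entropy and Pinsker's inequality. \qed

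\section{A lower bound for the entropy production}

In this section we show that a function with small support on the energy surfaces has a large tangential gradient. Its limit as $N\to\infty$ will be described by the following notion.

\begin{defi}
A density $\om\in\cM^-$ is an approximate solution of \eqref{MF} with defect at most $\cD$ if $\iint|x-y|^{-1}\om(x)\om(y)\,dx\,dy<\infty$ and there are $a,b\in\R$ and $w\in L^2(\om)$ such that
\begin{equation}\label{approx}
\nabla\om=\om\,(w+b\nabla\psi+ax),\qquad \int\om|w|^2+2a^2\big(I-I(\om)\big)\le\cD .
\end{equation}
\end{defi}

Given $\bar S\in\R$, we consider symmetric Lipschitz functions $f_N\ge0$ with compact support in $\cU$, defined for infinitely many $N$, such that
\begin{equation}\label{hyp}
\int f_N^2=1,\qquad f_N^2\le e^{N\bar S},\qquad N^{-1}\Gamma\to(E,I)\ \text{ uniformly on }\{f_N>0\}.
\end{equation}

\begin{theo}\label{key}
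Assume \eqref{hyp} and $\frac4N\int|P\nabla f_N|^2\to\cD<\infty$. Then there is an approximate solution $\om$, with defect at most $\cD$ and $S(\om)\le\bar S$, such that
$$\limsup\frac1N\log|\{f_N>0\}|_\Gamma\ge-S(\om).$$
\end{theo}

Before the proof we draw the consequence that we need.

\begin{cor}\label{FK}
The entropy has a unique minimizer $\om_{MF}$ on $\cM$, and $\om_{MF}$ solves \eqref{MF}. Put $S_*=S(\om_{MF})$. There is $c_0=c_0(E,I,\bar S)>0$ such that, under \eqref{hyp} and for every $\eps>0$,
$$\limsup\frac1N\log|\{f_N>0\}|_\Gamma\le-S_*-\eps\quad\Longrightarrow\quad\liminf\frac1N\int|P\nabla f_N|^2\ge2c_0\eps .$$
\end{cor}

{\bf Proof of Corollary \ref{FK}.} By \eqref{typical}, $|A_N^0|\ge e^{-N(S(\om_0)+o(1))}$. So we can satisfy \eqref{hyp}, with $S(\om_0)+1$ in place of $\bar S$, by normalized cutoff functions of $\Gamma$ alone. For these $P\nabla f_N=0$, and Theorem \ref{key} yields an approximate solution with zero defect. The first assertion then follows from Lemma \ref{compact} in the Appendix.

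For the second, pass to a subsequence realizing the lower limit, which we may assume finite. Theorem \ref{key} and Theorem \ref{macro} of the Appendix give $\eps\le S(\om)-S_*\le C\cD$. \qed

\subsection*{Proof of Theorem \ref{key}}

{\it Step 1. Localization.} Take Lipschitz partitions $\sum_j\kappa_j^2=1$ of $\mathcal P$, with at most $\sqrt N$ terms and $\sum_j\operatorname{Lip}(\kappa_j)^2\le N$, whose supports have diameters tending to zero. The map $X\mapsto\mu_X$ is $N^{-1/2}$-Lipschitz, so
$$\sum_j\int\big|P\nabla(\kappa_j(\mu_X)f_N)\big|^2\le\int|P\nabla f_N|^2+1 .$$
The pieces with $\int\kappa_j^2f_N^2<1/N$ have total mass $o(1)$. Among the others we select the one with the smallest Rayleigh quotient, normalize it, and call it $f$. Along a subsequence, $A_N=\{f>0\}$ shrinks to some $\om$, and
$$f^2\le Ne^{N\bar S},\qquad 4\int|P\nabla f|^2\le N(\cD+o(1)).$$
By Lemma \ref{vol}, $\om\in\cM^-$ and $S(\om)\le\bar S$. We fix $\chi$ by Lemma \ref{trans}, so that $\sM_X^{-1}$ is bounded near $\overline{A_N}$. Constants may now depend on $\om$, $\chi$ and $\cD$. For a smooth tangent field $\xi$, integration by parts gives
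\begin{equation}\label{ibp}
\Big|\frac1N\int f^2\dv\xi\Big|^2\le(\cD+o(1))\,\frac1N\int f^2|\xi|^2 .
\end{equation}

\medskip
{\it Step 2. Absence of clusters.} Put $r_{ij}=|x_i-x_j|$, $W_i=\frac1N\sum_{j\ne i}r_{ij}^{-1}$ and $W=\frac1N\sum_iW_i$. We claim that
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{N\to\infty}\int_{W>K}f^2=0 .
\end{equation}
In the spirit of the pair distance estimates of \cite{FJ}, consider the field
$$Z_i=\frac1N\sum_{j\ne i}\frac{x_i-x_j}{r_{ij}},\qquad |Z_i|\le1,\qquad\dv Z=NW .$$
The vector $Z_i$ is a subgradient at $x_i$ of the convex function $\frac1N\sum_j|x-x_j|$. So $Z$ does not decrease any mutual distance, and $Z\cdot\nabla W\le0$. Moreover, for $0<\eta\le1$,
$$\frac{|Z_i-Z_k|}{r_{ik}}\le\frac2N\sum_j\frac1{\max(r_{ij},r_{kj})}\le\frac{4m_\eta}{r_{ik}}+\frac2\eta ,$$
where we separated the indices with $r_{ij}\le\eta$ from the others. The coefficients in \eqref{Pi} therefore satisfy
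$$|\lambda|\le C(m_\eta W+\eta^{-1}).$$
Along $[\chi]$ or $X$, the derivative of $Z_i$ is bounded, that of $\nabla_iH$ is at most $CW_i$, and that of $W$ is at most $CW$. Hence the last two terms in \eqref{divPi} are at most $C(1+W+|\lambda|)$ in absolute value. For $K\ge1$, the tangent field $\xi=\Pi Z/(K+W)$ thus satisfies
$$\frac1N\dv\xi\ge\frac W{K+W}-C\Big(m_\eta+\frac1{\eta K}+\frac1N\Big),\qquad\frac{|\xi|}{\sqrt N}\le C\Big(m_\eta+\frac1{\eta K}\Big),$$
with $C$ independent of $\eta$ and $K$. Since $\om$ has no atoms, $\limsup_N\sup_{A_N}m_\eta\to0$ as $\eta\to0$. Insert $\xi$ in \eqref{ibp} and let $N\to\infty$, $K\to\infty$ and $\eta\to0$, in this order. This proves \eqref{tight}. By lower semicontinuity we also get $\iint|x-y|^{-1}\om(x)\om(y)\,dx\,dy<\infty$.

\medskip
{\it Step 3. The equation for $\om$.} Let $\Delta_0=I-I(\om)$. For fields $\phi=\phi_0+\tau x$ with $\phi_0\in C_c^\infty$ and $\tau\in\R$ we have, uniformly on $A_N$,
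$$\Gamma_\mu\phi\to\bar\Gamma\phi:=\Gamma_\om\phi+(0,2\tau\Delta_0),\qquad\frac1N\big|[\phi]\big|^2\to\int\om|\phi|^2+2\tau^2\Delta_0 .$$
If $\bar\Gamma\phi=0$, the coefficients $\lambda$ of $\xi=\Pi[\phi]$ tend to zero. Then \eqref{divPi} and \eqref{ibp} give
$$\Big|\int\om\dv\phi\Big|^2\le\cD\Big(\int\om|\phi|^2+2\tau^2\Delta_0\Big).$$
We represent this functional on $\ker\bar\Gamma$ by the Riesz theorem. A linear form which vanishes on $\ker\bar\Gamma$ is a combination of the two components of $\bar\Gamma$. So there are $w\in L^2(\om)$ and numbers $w_\infty,a,b$, with $\int\om|w|^2+w_\infty^2\le\cD$, such that for all $\phi$ as above
$$\int\om\dv\phi+\int\om\,w\cdot\phi+w_\infty\tau\sqrt{2\Delta_0}+(b,a)\cdot\bar\Gamma\phi=0 .$$
By Step 2, $B_\om(\phi_0)=\int\om\nabla\psi\cdot\phi_0$, so the case $\tau=0$ is the equation in \eqref{approx}. Comparing $\phi=x$ with the limit of $\phi=x\,\vartheta(|x|/R)$ as $R\to\infty$, we find $w_\infty\sqrt{2\Delta_0}=-2a\Delta_0$. Hence $2a^2\Delta_0\le w_\infty^2$, and $\om$ has defect at most $\cD$.

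\medskip
{\it Step 4. From tangential to full derivatives.} It remains to bound $|A_N|_\Gamma$ from below. Fix a probability density $\varrho\in C_c^\infty(\mathbb D)$. In the variables \eqref{chart}, define
$$G(Y,z)=f^2(\Psi_sY)\,\varrho(s),$$
and extend it by zero. This function is Lipschitz, compactly supported and symmetric in $Y$. Let $p(z)$ be the density of $\Gamma$ under $f^2dX$. The bounds on the Jacobians give
\begin{equation}\label{G1}
\begin{aligned}
&C^{-1}\le\iint G\le C,&\qquad&\int G\,dY\le Cp(z),\\
&\iint_{W(Y)>K}G\le C\int_{W>K/2}f^2,&&\iint_{G>0}p(z)\le C\int_{A_N}p(\Gamma)\le C|A_N|_\Gamma .
\end{aligned}
\end{equation}
If $y_i$ moves at fixed $z$, then $X=\Psi_sY$ stays on a level set of $\Gamma$, so only $P\nabla f$ enters the derivative of $G$. The implicit function theorem gives $|\nabla_{y_i}s|\le C(W_i+|x_i|)$, and we have $|\pa_s\Psi_sY|\le CN^{-1/2}$. Therefore
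$$|\nabla_{y_i}G|\le Cf\,|(P\nabla f)_i|+C(W_i+|x_i|)\big(N^{-1/2}f|P\nabla f|+f^2\big),$$
the right side being evaluated at $X$. Summing over $i$ and using Cauchy-Schwarz, we get for $K\ge1$
\begin{equation}\label{G2}
\sum_i\iint_{W(Y)\le11K}|\nabla_{y_i}G|\le CKN .
\end{equation}

\medskip
{\it Step 5. The entropy at small scales.} Let $G_K=G\mathbf 1_{\{W\le K\}}$. For each $i$ we construct a majorant $\tilde G_i$ of $G_K$ whose gradient in $y_i$ is controlled. Fix $z$ and the points $y_j$, $j\ne i$. If the pairs not involving $i$ already contribute more than $K$ to $W$, put $\tilde G_i=0$.

Otherwise, let $r_0=1/4KN^2$. The points $y_j$, $j\ne i$, are at mutual distances at least $8r_0$. If $y_i$ is within $2r_0$ of one of them, then $W>K$. If $y_i$ is at distance at least $r_0$ from all of them, then $W\le11K$. Indeed, the nearest point $y_{j_0}$ adds at most $8K$, and the others add at most $2K$ because $|y_i-y_j|\ge\frac12|y_{j_0}-y_j|$. We put $\tilde G_i=G$ outside the discs $B(y_j,r_0)$, and fill each disc by reflection:
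$$\tilde G_i(y_j+re)=G\big(y_j+(2r_0-r)e\big),\qquad0<r<r_0,\quad|e|=1 .$$
Polar coordinates show that the $L^1$ norms of $\tilde G_i$ and of its gradient on the disc are at most those of $G$ and of its gradient on the annulus $r_0<r<2r_0$. Hence $\tilde G_i$ is $W^{1,1}$ in $y_i$, $\tilde G_i\ge G_K$, and
\begin{equation}\label{G3}
\iint(\tilde G_i-G_K)\le2\iint_{W>K}G,\qquad\iint|\nabla_{y_i}\tilde G_i|\le2\iint_{W\le11K}|\nabla_{y_i}G| .
\end{equation}

Next let $Q$ be a square of side $\ell$, let $0\le h\le\tilde h$, and denote means over $Q$ by a subscript. We claim that
\begin{equation}\label{cell}
\int_Qh\log\frac h{h_Q}\le\int_Q\tilde h\log_+\frac{\tilde h}{\tilde h_Q}+\int_Q(\tilde h-h)\le C\ell\int_Q|\nabla\tilde h|+\int_Q(\tilde h-h).
\end{equation}
The left side is the minimum over $c>0$ of $\int_Q(h\log(h/c)-h+c)$, and the choice $c=\tilde h_Q$ gives the first inequality. For the second, put $v=\tilde h/\tilde h_Q$ and $\alpha^2=((v-1)^2)_Q$. Jensen's inequality gives
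$$(v\log_+v)_Q\le\log\big(v\max(v,1)\big)_Q\le\log(1+\alpha+\alpha^2)\le2\alpha,$$
and we conclude by the Sobolev inequality $\|\tilde h-\tilde h_Q\|_{L^2(Q)}\le C\|\nabla\tilde h\|_{L^1(Q)}$.

Tile the plane by squares of side $\ell$. Let $\bar G$ be the average of $G_K$, at fixed $z$, over the boxes $Q_1\times\dots\times Q_N$. On a product space, the entropy is at most the sum of the averaged entropies in each variable \cite[Ch.~5]{Le}. We apply this in each box and use \eqref{G1}--\eqref{cell}:
$$\iint G_K\log\frac{G_K}{\bar G}\le CN\Big(\ell K+\int_{W>K/2}f^2\Big).$$
Given $\eps>0$, we choose $K$ by \eqref{tight}, and then $\ell$, so that for large $N$ the right side is at most $\eps N$ and $m:=\iint G_K\ge\frac12\iint G$.

\medskip
{\it Step 6. The entropy at large scales.} Let $n_Q$ be the number of points of $Y$ in $Q$. By symmetry, $\bar G$ takes the same value on $N!/\prod n_Q!$ boxes. So \eqref{G1} gives
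$$\bar G(Y,z)\le Cp(z)\,\ell^{-2N}\prod_Qn_Q!\,/N! .$$
Merging all but finitely many squares into one class only increases the product. By Stirling's formula and Jensen's inequality, we deduce that uniformly for $Y\in A_N'$
$$\frac1N\log\frac{\bar G}p\le\sum_Q\om(Q)\log\frac{\om(Q)}{\ell^2}+o(1)\le S(\om)+o(1).$$
Hence $\iint G_K\log(G_K/p)\le Nm\,(S(\om)+o(1))+\eps N$. On the other hand, by Jensen's inequality and the last bound in \eqref{G1}, this integral is at least $m\log\big(m/(C|A_N|_\Gamma)\big)$. Therefore
$$\liminf\frac1N\log|A_N|_\Gamma\ge-S(\om)-C\eps .$$
Since $\eps$ is arbitrary and $A_N\subset\{f_N>0\}$, the theorem follows. \qed

\section{Asymptotic behaviour}

We can now prove the relaxation of the vortex system for arbitrary data.

\begin{theo}\label{relax}
Let $\om_0$ be a probability density with finite entropy and moment of inertia which is not a uniform disc centred at the origin. Let $\om_{MF}$ be the minimizer of the entropy with the same energy $E$ and moment of inertia $I$, and let $F_t$ be the law of \eqref{process} with $F_0=\om_0^{\otimes N}$. There are constants $C,c>0$, depending only on $E$, $I$ and $S(\om_0)$, and a sequence $\delta_N\to0$, depending only on $\om_0$, such that
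$$\frac1NS\big(F_t\,|\,\om_{MF}^{\otimes N}\big)\le Ce^{-c\nu t}+\delta_N\qquad\text{for all }N\ge2,\ \nu>0,\ t\ge0 .$$
\end{theo}

\subsection*{Proof of Theorem \ref{relax}}

Put $\eps_k=2^{-k}(S(\om_0)-S_*+1)$ and $\Lambda_k=e^{N(S_*+\eps_k)}$. Take $c_0$ from Corollary \ref{FK} with $\bar S=S_*+2\eps_0$, and let $t_k=k/(c_0\nu)$. Below, $o(1)$ refers to $N\to\infty$ at fixed $k$, and is uniform in $\nu$ and $t$.

\medskip
{\it Step 1. Decay of the height of $F_t$.} We use the truncation by which heat kernel bounds are derived from Faber-Krahn inequalities \cite{Gr}. By \eqref{typical} there is a symmetric $G_0\in C_c^\infty(\cU\cap A_N^0)$ with
$$0\le G_0\le e^{N(S(\om_0)+\eta_N)},\qquad\int G_0\le1,\qquad\|F_0-G_0\|_{L^1}=o(1).$$
By Lemma \ref{vol} ii), the image of $G_0\,dX$ under $\Gamma$ has density at most $e^{o(N)}$. This image does not change in time. So every $G$ with $0\le G\le\cT_tG_0$ satisfies
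\begin{equation}\label{markov}
|\{G>\Lambda\}|_\Gamma\le e^{o(N)}/\Lambda\qquad\text{for all }\Lambda>0 .
\end{equation}
We construct by induction symmetric functions $G_k\in C_c^\infty(\cU)$ such that, for large $N$,
\begin{equation}\label{induct}
0\le G_k\le\min(\Lambda_k,\cT_{t_k}G_0),\qquad\|F_{t_k}-G_k\|_{L^1}=o(1).
\end{equation}

Given $G_k$, let $f_t=(\cT_tG_k-\frac14\Lambda_{k+1})_+$ and $y(t)=\int f_t^2$. Then $y(0)\le\Lambda_k$. Since $\dv U=0$,
$$y'=-2\nu\int|P\nabla f_t|^2 .$$
As long as $y\ge e^{NS_*}$, the function $f_t/\sqrt y$ satisfies \eqref{hyp}. By \eqref{markov}, Corollary \ref{FK} applies with $\eps=\eps_{k+1}$, along any sequence of such times and of values of $\nu$. Hence, for $N$ beyond a threshold independent of $\nu$ and $t$, we have $y'\le-\nu c_0\eps_kNy$ as long as $y\ge e^{NS_*}$. It follows that $y(t_1)\le e^{NS_*}$.

On the set where $\cT_{t_1}G_k>\frac12\Lambda_{k+1}$ we have $\cT_{t_1}G_k\le8f_{t_1}^2/\Lambda_{k+1}$. So this set carries mass at most $8e^{-N\eps_{k+1}}$. A smooth truncation of $\cT_{t_1}G_k$ above the level $\frac12\Lambda_{k+1}$ gives $G_{k+1}$.

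\medskip
{\it Step 2. The entropy.} Let $t\ge t_k$. By \eqref{induct}, $F_t$ is within $o(1)$ in $L^1$ of $\cT_{t-t_k}G_k\le\Lambda_k$. Hence $\int_{F_t>2\Lambda_k}F_t=o(1)$, and
$$\int F_t\log F_t\le\log(2\Lambda_k)+o(1)\log\frac{\Lambda_0}{\Lambda_k}+\int F_t\log_+\frac{F_t}{\Lambda_0}.$$
The last integral is nonincreasing in time. At $t=0$ it is $o(N)$, by the law of large numbers in $L^1$ for $\log\om_0$. Thus
$$\frac1N\int F_t\log F_t\le S_*+\eps_k+o(1).$$

\medskip
{\it Step 3. The relative entropy.} Let $a_*,b_*$ be the parameters of $\om_{MF}$ in \eqref{MF}, and put $\Phi(\mu)=b_*\la\psi_{MF},\om_{MF}-\mu\ra$. Since $\int LF_t=NI$,
$$\frac1NS\big(F_t|\om_{MF}^{\otimes N}\big)=\frac1N\int F_t\log F_t-S_*+\int\Phi(\mu_X)F_t .$$
By Lemma \ref{growth} of the Appendix, $\Phi(\om)\le C_*(S(\om)-S_*)$ on $\cM^-$.

We claim that the set of $X$ with $\Gamma(X)\in\Gamma(A_N^0)$ and $\Phi(\mu_X)\ge3C_*\eps_k$ has volume at most $e^{-N(S_*+2\eps_k)}$ for large $N$. If not, cover $\mathcal P$ by $N$ balls of radius $o(1)$ and keep the one which carries the largest volume. Along a subsequence we obtain sets shrinking to some $\om$ with $\Phi(\om)\ge3C_*\eps_k$. But Lemma \ref{vol} gives $\om\in\cM^-$ and $S(\om)\le S_*+2\eps_k$, a contradiction.

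Since $\cT_{t-t_k}G_k\le\Lambda_k$, the event $\Phi\ge3C_*\eps_k$ has $F_t$-probability $o(1)$. Moreover $\Phi^2\le C(1+L/N)$, so $\int\Phi F_t\le3C_*\eps_k+o(1)$. We have proved that, for every $k\ge0$,
$$\limsup_{N\to\infty}\ \sup_{\nu>0}\ \sup_{t\ge t_k}\ \frac1NS\big(F_t|\om_{MF}^{\otimes N}\big)\le(1+3C_*)\,\eps_k .$$
The theorem follows with $c=c_0\log2$ and $C=2(1+3C_*)\eps_0$. \qed

\begin{cor}\label{unif}
Let $\om_0$ be regular, let $F_0=\om_0^{\otimes N}$, and suppose that the classical solution $\om_t$ of \eqref{cns} is global. By \cite{CPR2} this holds for centred data with $S(\om_0)-S_*$ small. Then, for every $k$,
$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \|F_t^{N,k}-\om_t^{\otimes k}\|_{L^1}=0 .$$
\end{cor}

{\bf Proof of Corollary \ref{unif}.} By Theorem \ref{relax}, superadditivity and Pinsker's inequality,
$$\|F_t^{N,k}-\om_{MF}^{\otimes k}\|_{L^1}^2\le4k\,(Ce^{-c\nu t}+\delta_N).$$
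By Theorem \ref{mfl}, the same bound without $\delta_N$ holds for $\om_t^{\otimes k}$. These two bounds control the times $t\ge T$ for large $T$, and Theorem \ref{mfl} controls $[0,T]$. \qed

The time scale $1/\nu$ in Theorem \ref{relax} cannot be shortened. For radial regular data the transport term in \eqref{cns} vanishes, so the limit given by Theorem \ref{mfl} depends only on $\nu t$.

\appendix
\section{Stability estimates for the mean field equation}

Let $\cF_{a,b}=S-bE-aI$ be the free energy, defined on densities with finite entropy and moment of inertia. If $a<0$ and $\gamma=Z^{-1}e^{b\psi+a|x|^2/2}$ with $\psi=g*\om$, then for every such density $\rho$
\begin{equation}\label{ident}
\cF_{a,b}(\om)-\cF_{a,b}(\rho)=S(\om|\gamma)-S(\rho|\gamma)+bE(\om-\rho).
\end{equation}
So for $b\le0$ any solution of \eqref{MF} is the unique minimizer of $\cF_{a,b}$. For negative temperatures we quote the following result. Radial symmetry is from \cite{Na,BDP}. For the rest see \cite[Appendix]{CPR2}, and also \cite{BKLN}.

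\begin{theo}\label{known}
Let $a<0$ and $0<b<8\pi$. Among the densities in $L^2$ with finite moment of inertia, \eqref{MF} has exactly one solution $\om_{a,b}$. It is radial, and it is the unique minimizer of $\cF_{a,b}$.
\end{theo}

We shall often use the elementary bound
\begin{equation}\label{kernel}
\Big|\log\frac{|x-y|}{1+|x|}\Big|\le h_x(y):=\log_+\frac1{|x-y|}+\log(2+|y|).
\end{equation}
It shows that $\psi=-\frac1{2\pi}\log(1+|x|)+O(1)$ when $\|\om\|_{L^2}$ and $I(\om)$ are bounded.

\begin{lem}\label{compact}
Let $\om_n$ be approximate solutions with entropy bounded above and defects tending to zero. Along a subsequence, their parameters tend to some $(a_*,b_*)$ with $a_*<0$ and $b_*<8\pi$, and $\om_n$ tends in every $L^p$, $1\le p<\infty$, to a solution $\om_{MF}\in\cM$ of \eqref{MF} with these parameters. This solution is the unique minimizer of $S$ on $\cM^-$.
\end{lem}

{\bf Proof of Lemma \ref{compact}.} The right side of the equation in \eqref{approx} is integrable. So $\om\in W^{1,1}\subset L^2$ and $\nabla\psi\in L^4$, and then $J=\int|\nabla\om|^2/\om$ is finite. Multiplying the equation by $\nabla\om/\om$ gives
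$$J=\int w\cdot\nabla\om+b\int\om^2-2a .$$
For $K>1$, the Sobolev and Cauchy-Schwarz inequalities give
$$\int\om^2\le2K+4\int(\om-K)_+^2\le2K+\frac{CJ}{\log K}\int\om|\log\om| .$$
Thus bounds on $S$, $I$, $|a|$, $|b|$ and $\int\om|w|^2$ imply a bound on $J$, and hence compactness in every $L^p$.

Let $\om\in\cM^-$ be a weak limit of the $\om_n$, and take $\chi$ from Lemma \ref{trans}. We test \eqref{approx} with $\chi$ and with $x$, and note that $a_n(I-I(\om_n))\to0$. This gives
$$(b_n,a_n)\cdot\Gamma_{\om_n}\chi=O(1),\qquad b_nV+2a_nI=-2+o(1).$$
Since $\sM_\om$ is invertible, the parameters are bounded. We can therefore pass to the limit, and $\om$ solves \eqref{MF} with $b_*=8\pi(1+a_*I)$. Integrability requires $a_*\le0$. If $a_*=0$, then $b_*=8\pi$ and $\om\ge c(1+|x|)^{-4}$, which contradicts $I(\om)\le I$. So $a_*<0$ and $b_*<8\pi$. Testing the limit equation with $x$ gives $I(\om)=I$.

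Finally, for $\rho\in\cM^-$, \eqref{ident} and $a_*<0$ give
\begin{equation}\label{minim}
S(\rho)-S(\om)\ge\cF_{a_*,b_*}(\rho)-\cF_{a_*,b_*}(\om)=S(\rho|\om)-b_*E(\rho-\om),
\end{equation}
and the middle term is positive unless $\rho=\om$. \qed

The next lemma expresses linear stability. Inequalities of this kind were obtained by Campos and Dolbeault \cite{CD}. We include a short proof with an explicit constant.

\begin{lem}\label{gap}
Let $\bar\om=\om_{a,b}$ with $a<0$ and $0<b<8\pi$. For bounded $\varphi$ with $\nabla\varphi\in L^2$,
$$\big(b+2|a|/\|\bar\om\|_\infty\big)\Var_{\bar\om}\varphi\le\int|\nabla\varphi|^2 .$$
\end{lem}

{\bf Proof of Lemma \ref{gap}.} Both sides split into the contributions of the radial part of $\varphi$ and of the remainder. In the variable $\log r$, the measure $\bar\om$ has a density $e^{-\Upsilon}$ with $\Upsilon''=r^2(b\bar\om+2|a|)$. For radial $\varphi$, the Brascamp-Lieb inequality therefore gives
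$$\Var_{\bar\om}\varphi\le\int\frac{\bar\om}{b\bar\om+2|a|}\,|\nabla\varphi|^2 .$$
For the remainder, let $h(r)=-\bar\psi'(r)$. Then $0<h\le\frac12\|\bar\om\|_\infty r$ and $-\Delta h+h/r^2=\bar\om(bh+|a|r)$. If $\varphi$ has zero angular mean, the ground state inequality for the positive function $h$ gives
$$\int|\nabla\varphi|^2\ge\int\Big((\pa_r\varphi)^2+\frac{\varphi^2}{r^2}\Big)\ge\int\Big(b+\frac{|a|r}h\Big)\bar\om\,\varphi^2 .$$
The two estimates prove the lemma. \qed

\begin{theo}\label{macro}
There is $C=C(E,I,\bar S)$ such that every approximate solution with $S(\om)\le\bar S$ and defect at most $\cD$ satisfies $S(\om)-S_*\le C\cD$.
\end{theo}

{\bf Proof of Theorem \ref{macro}.} Otherwise there is a sequence with $S(\om_n)-S_*>n\cD_n$. Then $\cD_n\to0$, so Lemma \ref{compact} applies. We drop the index $n$.

The potentials $\psi$ are uniformly Lipschitz and $a\to a_*<0$. Mollifying $\psi$ at a large fixed scale shows that $-\log\gamma$ is a bounded perturbation of a uniformly convex function. So $\gamma$ satisfies a logarithmic Sobolev inequality with a uniform constant \cite[Ch.~5]{Le}, and
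$$S(\om|\gamma)\le C\int\om|w|^2\le C\cD .$$
Moreover
$$S(\om)-S_*=\cF_{a,b}(\om)-\cF_{a,b}(\om_{MF})+|a|(I-I(\om)),$$
and the last term is at most $C\cD$. If $b\le0$, then \eqref{ident} gives $S(\om)-S_*\le C\cD$, a contradiction for large $n$.

So we may assume $b>0$. Let $\bar\om=\om_{a,b}$ and $\varphi=g*(\om-\bar\om)$. As $\bar\om$ minimizes $\cF_{a,b}$, \eqref{ident} gives
$$S(\om)-S_*\le C\cD+\frac b2\int|\nabla\varphi|^2 .$$
By the logarithmic Hardy-Littlewood-Sobolev inequality $S-8\pi E\ge-1-\log\pi$, the densities $\bar\om$ have bounded entropy and moment of inertia. The compactness argument in Lemma \ref{compact}, together with uniqueness, shows that $\bar\om\to\om_{MF}$ in $L^2$. Hence $\|\varphi\|_\infty\to0$ by \eqref{kernel}, and $\bar\om$ and $\gamma$ are bounded by a fixed Gaussian function. Now write
$$\int|\nabla\varphi|^2=\int\varphi\,(\gamma-\bar\om)+\int\varphi\,(\om-\gamma).$$

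Let $\gamma_s$ be the density proportional to $e^{s\varphi}\bar\om$. The first term equals $\int_0^b\Var_{\gamma_s}\varphi\,ds$, which is at most $be^{2b\|\varphi\|_\infty}\Var_{\bar\om}\varphi$. By Lemma \ref{gap}, this is at most $(1-c)\int|\nabla\varphi|^2$ for large $n$.

In the second term we may subtract a constant from $\varphi$. For a suitable constant, the Sobolev inequality on the sphere gives $\int\varphi^8(1+|x|)^{-4}\le C\|\nabla\varphi\|_{L^2}^8$. By H\"older's inequality, for $\rho=\om$ or $\rho=\gamma$,
$$\int\varphi^2\rho\le\Big(\int\frac{\varphi^8}{(1+|x|)^4}\Big)^{\frac14}\Big(\int(1+|x|)^2\rho\Big)^{\frac12}\Big(\int\rho^2\Big)^{\frac14}\le C\|\nabla\varphi\|_{L^2}^2 .$$
Since $\int(\sqrt\om-\sqrt\gamma)^2\le S(\om|\gamma)$, the second term is at most $C\|\nabla\varphi\|_{L^2}\sqrt{\cD}$. Thus $\int|\nabla\varphi|^2\le C\cD$, and we again reach a contradiction. \qed

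The last lemma is a quantitative form of the stability theorem in \cite[Sect.~2]{CPR2}.

\begin{lem}\label{growth}
There is $C_*=C_*(E,I)>0$ such that $b_*\int\psi_{MF}(\om_{MF}-\om)\le C_*(S(\om)-S_*)$ for all $\om\in\cM^-$.
\end{lem}

{\bf Proof of Lemma \ref{growth}.} Since $E(\om)=E(\om_{MF})$, the left side equals $b_*E(\om-\om_{MF})$. So we may assume $b_*>0$. The left side is bounded on $\cM^-$, and it suffices to consider a sequence with $S(\om)\to S_*$. It tends weakly to the unique minimizer $\om_{MF}$. Hence $E(\om-\om_{MF})\to0$, and $S(\om|\om_{MF})\to0$ by \eqref{minim}.

Let $\varphi=g*(\om-\om_{MF})$. We have $\sup_x\int e^{h_x}\om_{MF}<\infty$, so the weighted Pinsker inequality \cite{BV} gives $\sup_x\int h_x|\om-\om_{MF}|\to0$. By \eqref{kernel}, $\|\varphi\|_\infty\to0$. Put $\beta=b_*+|a_*|/\|\om_{MF}\|_\infty$. The variational formula for the entropy and Lemma \ref{gap} give, far enough in the sequence,
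$$S(\om|\om_{MF})\ge\beta\int|\nabla\varphi|^2-\frac{\beta^2}2e^{2\beta\|\varphi\|_\infty}\Var_{\om_{MF}}\varphi\ge\beta E(\om-\om_{MF}).$$
By \eqref{minim}, $(\beta-b_*)E(\om-\om_{MF})\le S(\om)-S_*$. \qed

\begin{thebibliography}{99}\small

\bibitem{As} M.~A. Aboubacrine Assadek, A constrained Wasserstein gradient flow for mean-field Langevin dynamics, arXiv:2610.06343.

\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c cot, T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, Math. Methods Appl. Sci. 29 (2006).

\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, Electron. J. Differential Equations 2006, no.~44.

\bibitem{BV} F. Bolley, C. Villani, Weighted Csisz\'ar-Kullback-Pinsker inequalities and applications to transportation inequalities, Ann. Fac. Sci. Toulouse Math. 14 (2005).

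\bibitem{BJW} D. Bresch, P.-E. Jabin, Z. Wang, Mean field limit and quantitative estimates with singular attractive kernels, Duke Math. J. 172 (2023).

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, I and II, Comm. Math. Phys. 143 (1992) and 174 (1995).

\bibitem{CPR1} E. Caglioti, M. Pulvirenti, F. Rousset, The 2D constrained Navier-Stokes equation and intermediate asymptotics, J. Phys. A 41 (2008); arXiv:0807.2197.

\bibitem{CPR2} E. Caglioti, M. Pulvirenti, F. Rousset, On a constrained 2-D Navier-Stokes equation, Comm. Math. Phys. 290 (2009), 651--677; arXiv:0807.2203.

\bibitem{CD} J. Campos, J. Dolbeault, Asymptotic estimates for the parabolic-elliptic Keller-Segel model in the plane, Comm. Partial Differential Equations 39 (2014).

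\bibitem{Ch} P.-H. Chavanis, Kinetic theory of point vortices: diffusion coefficient and systematic drift, Phys. Rev. E 64 (2001); Two-dimensional Brownian vortices, arXiv:0802.0842.

\bibitem{CRS} A. Chodron de Courcel, M. Rosenzweig, S. Serfaty, The attractive log gas: stability, uniqueness, and propagation of chaos, Commun. Amer. Math. Soc. 5 (2025), 695--773.

\bibitem{DGR} M.~G. Delgadino, R. Gvalani, M. Rosenzweig, Sharp partition function bound for the attractive logarithmic gas, arXiv:2611.14914.

\bibitem{De} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, J. Amer. Math. Soc. 4 (1991).

\bibitem{ES} G.~L. Eyink, H. Spohn, Negative-temperature states and large-scale, long-lived vortices in two-dimensional turbulence, J. Stat. Phys. 70 (1993).

\bibitem{FW} X. Feng, Z. Wang, Quantitative propagation of chaos for 2D viscous vortex model with general circulations on the whole space, arXiv:2411.14266.

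\bibitem{FHM} N. Fournier, M. Hauray, S. Mischler, Propagation of chaos for the 2D viscous vortex model, J. Eur. Math. Soc. 16 (2014).

\bibitem{FJ} N. Fournier, B. Jourdain, Stochastic particle approximation of the Keller-Segel equation and two-dimensional generalization of Bessel processes, Ann. Appl. Probab. 27 (2017).

\bibitem{Gr} A. Grigor'yan, Heat kernel upper bounds on a complete non-compact manifold, Rev. Mat. Iberoamericana 10 (1994).

\bibitem{HM} M. Hauray, S. Mischler, On Kac's chaos and related problems, J. Funct. Anal. 266 (2014).

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), Sect.~5.

\bibitem{JW} P.-E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, Invent. Math. 214 (2018), 523--591.

\bibitem{Kh} K.~M. Khanin, Quasi-periodic motions of vortex systems, Physica D 4 (1982).

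\bibitem{Kie} M.~K.-H. Kiessling, Statistical mechanics of classical particles with logarithmic interactions, Comm. Pure Appl. Math. 46 (1993).

\bibitem{KL} M.~K.-H. Kiessling, J.~L. Lebowitz, The micro-canonical point vortex ensemble: beyond equivalence, Lett. Math. Phys. 42 (1997).

\bibitem{Le} M. Ledoux, The Concentration of Measure Phenomenon, Amer. Math. Soc., 2001.

\bibitem{LLN} T.~S. Lim, Y. Lu, J. Nolen, Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model, SIAM J. Math. Anal. 52 (2020).

\bibitem{MP} C. Marchioro, M. Pulvirenti, Hydrodynamics in two dimensions and vortex theory, Comm. Math. Phys. 84 (1982).

\bibitem{Na} Y. Naito, Symmetry results for semilinear elliptic equations in $\R^2$, Nonlinear Anal. 47 (2001).

\bibitem{OVY} S. Olla, S.~R.~S. Varadhan, H.-T. Yau, Hydrodynamical limit for a Hamiltonian system with weak noise, Comm. Math. Phys. 155 (1993).

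\bibitem{On} L. Onsager, Statistical hydrodynamics, Nuovo Cimento Suppl. 6 (1949).

\bibitem{Os} H. Osada, Propagation of chaos for the two dimensional Navier-Stokes equation, Proc. Japan Acad. Ser. A 62 (1986).

\bibitem{Pi} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, Ann. Probab. 22 (1994).

\bibitem{PR} M. Pulvirenti, E. Rossi, The 2-D constrained NS equation and stochastic vortex theory, Rend. Lincei Mat. Appl. 23 (2012), 1--27.

\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20 (1995).

\bibitem{Se} S. Serfaty, Mean field limit for Coulomb-type flows (appendix with M. Duerinckx), Duke Math. J. 169 (2020).

\bibitem{St} E.~M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton Univ. Press, 1970.

\bibitem{Y} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg-Landau models, Lett. Math. Phys. 22 (1991).

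\end{thebibliography}

\end{document}
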